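# Inversion graphs do not determine well-quasi-order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two classes of $\mathbf{4321}$-avoiding permutations that have exactly the same inversion graphs. The first is well-quasi-ordered, while the second contains an infinite antichain. Thus a permutation class need not be well-quasi-ordered when its graphs are, which answers a question of Brignall and Vatter. The first class lies in a generalised grid class whose ten non-empty cells form a cycle, two of the cells being governed by a tree. We also show that no counterexample avoids $\mathbf{321}$, and that our class of graphs is a minimal one for which the implication fails.

## 1 Introduction

In their study of labelled well-quasi-order, Brignall & Vatter [5] ask whether a permutation class must be well-quasi-ordered whenever its inversion graphs are. We use a generalised grid class to show that the answer is no.

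Vatter's survey [15] covers any terminology not defined here. The *inversion graph* $G_\pi$ has the points of $\pi$ as its vertices, two being adjacent if they form a $\mathbf{21}$. We write $G_{\mathcal C}$ for the set of inversion graphs of members of a class $\mathcal C$, ordered by the induced subgraph relation. A quasi-order is *well-quasi-ordered* (wqo) if, in every infinite sequence, some term lies below a later one. A class of permutations or graphs is *labelled well-quasi-ordered* (lwqo) if it remains wqo when its points are labelled from an arbitrary wqo set and embeddings are required to increase labels weakly.

If $\pi$ contains $\sigma$, then $G_\pi$ contains $G_\sigma$. So if $\mathcal C$ is wqo, then so is $G_{\mathcal C}$. The converse is in doubt because many permutations may share a graph (see also [1]). Brignall & Vatter proved the converse for lwqo (Proposition 3 below). Recent work of Dumas & Lopez [6] and of Duron, Mählmann & Toruńczyk [7] shows that a hereditary class of graphs is lwqo as soon as it is wqo with two incomparable labels. So it is the original, unlabelled, question that remains.

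Generalised grid classes were introduced by Vatter [14]. Given a matrix $M$ of permutation classes, $\mathsf{Grid}(M)$ contains the permutations that can be cut by horizontal and vertical lines so that the pattern in each cell belongs to the corresponding entry of $M$. Bevan [3] enumerated $\mathsf{Av}(\mathbf{4213},\mathbf{2143})$ by placing it in a grid class in which increasing cells adjoin a cell made of plane trees, and then determining how the trees may be *split* by points in the neighbouring cells. Like Bevan, we place our class in a generalised grid class, but we arrange the cells in a cycle.

We construct a wqo subclass $\mathcal D$ of such a grid class (Theorem 9). We then prove (Theorem 12) that the class
$$\mathcal C=\{\pi : G_\pi\in G_{\mathcal D}\}$$
contains an infinite antichain, although $G_{\mathcal C}=G_{\mathcal D}$ is wqo. Both classes avoid $\mathbf{4321}$, and this cannot be improved to $\mathbf{321}$ (Proposition 5). Moreover, the failure disappears if any graph is forbidden from $G_{\mathcal D}$ (Corollary 13).

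Several other ingredients have precedents. Murphy & Vatter [12] showed that a monotone grid class is wqo exactly when its cells contain no cycle, and Brignall [4] extended their analysis to generalised grid classes. Antichains made from a long rigid body with an anchor at each end appear in Atkinson, Murphy & Ruškuc [2]. Our proof that $\mathcal D$ is wqo follows the plan used by Lozin, Razgon & Zamaraev [11] for their power graphs: either a member of a sequence is rich enough to contain the first term, or all the members are tame. Uniformly recurrent words play a similar role in [13]. The map $\tau$ in Section 3 is a version of the classical odometer.

Section 2 deals with subclasses of $\mathsf{Av}(\mathbf{321})$. Section 3 concerns $\mathcal D$, and Section 4 concerns $\mathcal C$. We end with two questions.

We need three known results. The first is Kruskal's theorem for plane trees.

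**Proposition 1** (Kruskal [10]). *In any infinite sequence of finite rooted plane trees with vertices labelled from a wqo set, some tree admits an injection into a later one that preserves nearest common ancestors and left-to-right order, and weakly increases labels.*

A *module* of a graph is a set $X$ of vertices such that each vertex outside $X$ is adjacent to all or none of $X$. It is *proper* if it has at least two vertices and is not the whole graph. The points of an interval in a permutation form a module of its graph.

**Proposition 2** (Gallai [8]). *If a graph has no proper module, then any two of its transitive orientations are equal or are the reverse of each other.*

**Proposition 3** (Brignall & Vatter [5]). *A permutation class $\mathcal E$ is lwqo if and only if $G_{\mathcal E}$ is lwqo.*

## 2 Av(321)

We begin with a case in which the answer is positive. This is elementary and may well be known. We include it to show that our example is sharp.

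Let $\Gamma$ be the group of order four generated by inverse and reverse-complement. These symmetries preserve both containment and the inversion graph.

**Proposition 4.** *If $\sigma$ is a sum indecomposable permutation avoiding $\mathbf{321}$, and $G_{\sigma'}\cong G_\sigma$, then $\sigma'=\gamma(\sigma)$ for some $\gamma\in\Gamma$.*

*Proof.* We may assume that $|\sigma|\geqslant2$. Identify the points of both permutations with the vertices of $G=G_\sigma$, which is connected and triangle-free. Call two vertices *twins* if they have the same neighbours.

In a connected triangle-free graph, any proper module consists of twins. Indeed, some vertex outside the module is adjacent to all of it, so the module is an independent set.

In either permutation, two twins form a $\mathbf{12}$. Their bounding box is an interval, since a point outside the box that separated them would be adjacent to exactly one of them. This interval is not the whole permutation, because the twins have no neighbours in it. So it consists of twins. Hence each twin class is an increasing interval in both $\sigma$ and $\sigma'$.

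Let $H$ be induced by one vertex from each twin class. It is connected, triangle-free and without twins, so neither $H$ nor its complement has a proper module. In either permutation, orienting each pair from left to right gives transitive orientations of $H$ and of its complement, and these determine the pattern of the points of $H$.

By Proposition 2, each of the two orientations is unique up to reversal. Taking the inverse reverses just the first, and taking the reverse-complement reverses both. So $\sigma'$ agrees with some $\gamma(\sigma)$ on $H$. Both are obtained from $H$ by the same increasing inflations, so they are equal. ∎

**Proposition 5.** *If $\mathcal E$ is a subclass of $\mathsf{Av}(\mathbf{321})$ and $G_{\mathcal E}$ is wqo, then $\mathcal E$ is wqo.*

*Proof.* By Higman's lemma [9], it suffices to show that the sum indecomposable members of $\mathcal E$ are wqo. Any infinite sequence of them has a subsequence $\sigma_1,\dots,\sigma_5$ whose graphs form an increasing chain. By Proposition 4, each $\sigma_{i+1}$ contains an image of $\sigma_i$ under $\Gamma$. So there are $\gamma_1,\dots,\gamma_5\in\Gamma$ such that $\gamma_1(\sigma_1)\leqslant\dots\leqslant\gamma_5(\sigma_5)$. Two of the $\gamma_i$ are equal, and hence $\sigma_i\leqslant\sigma_j$ for some $i<j$. ∎

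## 3 The class $\mathcal D$

Our construction depends on the two permutations
$$\alpha=\mathbf{24153}\qquad\text{and}\qquad\beta=\mathbf{31524}.$$
Both are simple and avoid $\mathbf{321}$, and the graph of each is a path on five vertices. As a map, $\alpha$ is the 5-cycle $(1\,2\,4\,5\,3)$.

Let $\mathcal T$ be the smallest sum closed class containing every inflation of $\alpha$ by increasing permutations. This class avoids $\mathbf{321}$. It also avoids $\beta$: being simple, an occurrence of $\beta$ would lie in a single inflation of $\alpha$ and use at most one point from each of its five increasing intervals.

Let
$$
M=\begin{array}{|c|c|c|c|c|}
\hline
 & & &\mathsf{Av}(\mathbf{21})&\mathsf{Av}(\mathbf{21})\\ \hline
 & &\mathcal T& &\mathsf{Av}(\mathbf{21})\\ \hline
 &\mathcal T& &\mathsf{Av}(\mathbf{21})& \\ \hline
\mathsf{Av}(\mathbf{21})& &\mathsf{Av}(\mathbf{21})& & \\ \hline
\mathsf{Av}(\mathbf{21})&\mathsf{Av}(\mathbf{21})& & & \\ \hline
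\end{array}\;.
$$
Cell $(i,j)$ is in column $i$ from the left and row $j$ from the bottom. The ten non-empty cells form the cycle
$$(2,3),\ (4,3),\ (4,5),\ (5,5),\ (5,4),\ (3,4),\ (3,2),\ (1,2),\ (1,1),\ (2,1), \tag{1}$$
in which consecutive cells alternately share a row and a column.

We use a tree to control how points in adjacent cells interleave. Let $\Omega$ be the set of infinite words over $\{1,\dots,5\}$, ordered lexicographically. These are the branches of the infinite 5-ary plane tree. For a finite word $w$, let $[w]$ be the interval of $\Omega$ consisting of the words that begin with $w$.

An *automorphism* is a bijection of $\Omega$ that preserves the length of the longest common prefix of any two words. An automorphism $f$ permutes the finite words of each length, with $f([w])=[f(w)]$. The *twist at $v$* is the automorphism that sends $v\,a\,u$ to $v\,\alpha(a)\,u$, for each letter $a$ and each $u\in\Omega$, and fixes everything outside $[v]$.

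A *gap word* is a finite word whose last letter is $1$ or $5$ and whose other letters are in $\{2,3,4\}$. No gap word is a prefix of another. List the gap words as $g_1,g_2,\dots$ in order of length, so that $|g_n|\leqslant n$, and let $v_n$ be $g_n$ padded with 1s to length $n$. Then the intervals $[v_n]$ are pairwise disjoint, and every $v_n$ ends in $1$ or $5$.

Let $\rho$ be the twist at the empty word, and let $\varphi$ be the automorphism that performs the twists at all the $v_n$ simultaneously. Each of $\rho$ and $\varphi$ changes at most one letter of any word.

Now take both axes to be $\{1,\dots,5\}\times\Omega$, ordered lexicographically. In each non-empty cell $(i,j)$, place the points
$$\big((i,u),\,(j,f_{ij}(u))\big),\qquad u\in\Omega,$$
where $f_{23}=\varphi$, $f_{34}=\rho$, and the other eight maps are the identity. Call the resulting set $F$. Each point of $F$ shares its $x$-coordinate with exactly one other point, and its $y$-coordinate with exactly one other point.

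A *drawing* is a finite subset of $F$ in which no two points share a coordinate. We define $\mathcal D$ to be the class of permutations that are patterns of drawings.

We refer to the points in the cells $(i+1,i)$ as *lower points*. In any gridding in $M$, the lower points form an increasing sequence. The remaining points form a direct sum of four *parts*, occupying the cells
$$(1,1)\cup(1,2),\qquad(2,3),\qquad(3,4),\qquad(4,5)\cup(5,5). \tag{2}$$

**Proposition 6.** *The class $\mathcal D$ is a subclass of $\mathsf{Grid}(M)$, which is a subclass of $\mathsf{Av}(\mathbf{4321})$.*

*Proof.* A twist at $v$ permutes the five intervals $[v1],\dots,[v5]$ according to $\alpha$, and is increasing on each of them. The intervals $[v_n]$ are disjoint, and $\varphi$ fixes every word outside them. So the patterns in cells $(2,3)$ and $(3,4)$ belong to $\mathcal T$. The other cells are increasing.

Each of the four parts in (2) avoids $\mathbf{321}$, and a decreasing sequence contains at most one lower point. So $\mathsf{Grid}(M)$ avoids $\mathbf{4321}$. ∎

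The tree provides a sequence of ever finer griddings. An *$n$-strip* is an interval $\{i\}\times[w]$, on either axis, with $|w|=n$. An *$n$-cell* consists of the points of $F$ in some cell $(i,j)$ whose $x$-coordinates lie in one $n$-strip $\{i\}\times[w]$. Their $y$-coordinates then fill the $n$-strip $\{j\}\times[f_{ij}(w)]$. We regard the $n$-cell as an edge joining these two $n$-strips.

One circuit of (1), starting from column 2, crosses cell $(2,3)$ from column to row and cell $(3,4)$ from row to column. So it acts on $\Omega$ as
$$\tau=\rho^{-1}\circ\varphi .$$

**Proposition 7.** *For each $n$, the map $\tau$ permutes the words of length $n$ in a single cycle. Consequently, the $n$-strips and $n$-cells form a single cycle of length $10\cdot5^n$.*

*Proof.* On words of length 1, $\tau$ acts as the 5-cycle $\alpha^{-1}$. Suppose that the claim holds for some $n\geqslant1$. If $|w|=n$ and $a$ is a letter, then
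$$
\tau(wa)=\begin{cases}\tau(w)\,\alpha(a)&\text{if }w=v_n,\\ \tau(w)\,a&\text{otherwise.}\end{cases}
$$
In $5^n$ steps, the orbit of $w$ passes through $v_n$ exactly once, so $\tau^{5^n}(wa)=w\,\alpha(a)$. Since $\alpha$ is a 5-cycle, the claim holds for $n+1$. ∎

If one $n$-cell is left empty, then the cycle becomes a path, and all the cells can be described by a single tree.

**Proposition 8.** *Fix $n$ and an $n$-cell $e$. The class of permutations that have a drawing disjoint from $e$ is lwqo.*

*Proof.* Deleting $e$ from the cycle leaves a path, with $n$-strips $s_0,\dots,s_m$ and $n$-cells $e_1,\dots,e_m$, where $e_t$ joins $s_{t-1}$ to $s_t$. Identify each $n$-strip with $\Omega$ by deleting the common prefix of its words. Then $e_t$ is the graph of an automorphism from $s_{t-1}$ to $s_t$. Let $h_t$ be the composition of the first $t$ of these automorphisms, with $h_0$ the identity. The points of $e_t$ are then $q_t(u)$, for $u\in\Omega$, where $q_t(u)$ has coordinate $h_{t-1}(u)$ in $s_{t-1}$ and coordinate $h_t(u)$ in $s_t$.

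Let $S$ be a non-empty drawing disjoint from $e$, whose points are labelled from a wqo set $Q$. We associate a labelled plane tree with $S$ as follows.

- The leaves are the words $u$ such that $q_t(u)\in S$ for some $t$. The internal vertices are the longest common prefixes of pairs of distinct leaves. Ancestry is given by the prefix relation, and children are ordered lexicographically.
- A leaf $u$ is labelled with the $m$-tuple whose $t$th entry is the label of $q_t(u)$ if $q_t(u)\in S$, and is a blank otherwise.
- Suppose that leaves $u$ and $u'$ descend from different children of an internal vertex $v$. Since $h_r$ is an automorphism, the order of $h_r(u)$ and $h_r(u')$ depends only on these two children. So each $h_r$ induces a linear order on the children of $v$. We label $v$ with its number of children and these $m+1$ orders.

Leaf labels are ordered coordinatewise, a blank being comparable only with itself. Internal vertices have at most five children, so there are finitely many internal labels, and we make each comparable only with itself. The resulting set of labels is wqo.

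By Proposition 1, any infinite sequence of labelled drawings contains a drawing $S$ whose tree embeds in that of a later drawing $S'$. The embedding sends each leaf $u$ to a leaf $\hat u$. It sends each internal vertex to one with the same label. In particular the two have equally many children, so descendants of the $i$th child are sent to descendants of the $i$th child.

The map $q_t(u)\mapsto q_t(\hat u)$ takes $S$ into $S'$ and weakly increases labels. We claim that it preserves the order of any two points $q_t(u)$ and $q_{t'}(u')$ along either axis. If their coordinates on that axis lie in different $n$-strips, then their order is determined by $t$ and $t'$. If they lie in the same $n$-strip $s_r$, then the coordinates are $h_r(u)$ and $h_r(u')$, and $u\neq u'$ because $S$ is a drawing. Their order is then determined by the label of the nearest common ancestor of $u$ and $u'$, together with the children from which they descend. These data are preserved. ∎

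**Theorem 9.** *The class $\mathcal D$ is wqo, and each of its proper subclasses is lwqo.*

*Proof.* Let $S$ be a drawing of some $\sigma\in\mathcal D$. Choose $n$ so large that no $n$-strip contains coordinates of two points of $S$. Any drawing that meets every $n$-cell then contains $\sigma$, since we may replace each point of $S$ by any point in the same $n$-cell without changing the pattern.

Thus every drawing of a member of $\mathcal D\cap\mathsf{Av}(\sigma)$ misses one of the finitely many $n$-cells. By Proposition 8, $\mathcal D\cap\mathsf{Av}(\sigma)$ lies in a finite union of lwqo classes, so it is lwqo. This proves the second assertion.

Now let $\sigma_1,\sigma_2,\dots$ be a sequence in $\mathcal D$. Either some later term contains $\sigma_1$, or all the later terms lie in the wqo class $\mathcal D\cap\mathsf{Av}(\sigma_1)$. In both cases, some term is contained in a later one. ∎

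## 4 The class $\mathcal C$

We now turn to $\mathcal C=\{\pi:G_\pi\in G_{\mathcal D}\}$, which is a permutation class because $G_{\mathcal D}$ is closed under taking induced subgraphs. To build an antichain in $\mathcal C$, we draw a long chain of blocks, each of which splits its predecessor, with copies of $\alpha$ at the ends. We then replace these copies by $\beta$.

The ends of the chain must be close to twists. Let
$$Z=\big\{\,w\,333\cdots\;:\;w\text{ is a finite word over }\{2,3,4\}\,\big\}.$$

**Proposition 10.** *There are arbitrarily large $k$ for which some $z\in Z$ satisfies $\tau^k(z)\in Z$.*

*Proof.* Fix $n\geqslant1$, and let $w\neq v_n$ be a word of length $n$. No $v_m$ with $m\geqslant n$ is a prefix of $w333\cdots$, because no $v_m$ ends in 3. So $\tau(w333\cdots)=\tau(w)333\cdots$. By Proposition 7, the $5^n$ words $w333\cdots$ with $|w|=n$ are therefore consecutive terms of an orbit of $\tau$. Exactly $3^n$ of them are in $Z$, and the first and last of these are at least $3^n-1$ steps apart. ∎

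Fix such a $k\geqslant1$ and such a $z$, and let $z'=\tau^k(z)$ and $L=10k$. Let $p_0$ be the point of $F$ in cell $(2,3)$ with $x$-coordinate $(2,z)$. For $1\leqslant t\leqslant L$, let $p_t$ be the other point of $F$ that has the same $y$-coordinate as $p_{t-1}$ if $t$ is odd, or the same $x$-coordinate if $t$ is even. These points travel $k$ times around (1), and $p_L$ is in cell $(2,3)$ with $x$-coordinate $(2,z')$.

Denote the two coordinates of $p_t$ by $c_t$ and $c_{t+1}$. Thus $c_t$ is an $x$-coordinate for even $t$ and a $y$-coordinate for odd $t$. Each step changes at most one letter, so each of $c_0,\dots,c_{L+1}$ ends in $333\cdots$. Choose $n$ so that $5^n>k$ and so that, in each of these words, every letter after the $n$th is 3.

Let $N_t$ be the $n$-strip containing $c_t$. By Proposition 7, the strips $N_0,\dots,N_{L+1}$ are distinct. Let $E_t$ be the $(n+t)$-cell containing $p_t$. Its coordinates lie in $N_t$ and $N_{t+1}$.

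Given a gap word $g=g_m$, an *anchor in $[g]$* consists of five points of cell $(2,3)$, one with its $x$-coordinate in each of $[v_m1],\dots,[v_m5]$. These points form a copy of $\alpha$, and both of their coordinates lie in $[v_m]\subseteq[g]$.

We choose a *block* $B_t\subset E_t$ for each $t$. Every block except the last consists of two *halves*.

- The halves of $B_0$ are an anchor $A_1$ in $[w1]$ and an anchor $A_2$ in $[w5]$, where $w$ is the prefix of $z$ of length $n$.
- For $0<t<L$, the halves of $B_t$ are two single points of $E_t$. On the axis containing $c_{t+1}$, their coordinates have $(n+t+1)$th letter 1 and 5, respectively.
- The block $B_L$ is an anchor $A_3$ in $[w'1]$, where $w'$ is the prefix of $z'$ of length $n+L$.

For $0\leqslant t<L$, the only blocks with coordinates in $N_{t+1}$ are $B_t$ and $B_{t+1}$. All these coordinates agree with $c_{t+1}$ in their first $n+t$ letters. The next letter is 1 for one half of $B_t$, is 5 for the other half, and is 3 for every point of $B_{t+1}$. Furthermore, only $B_0$ has coordinates in $N_0$, and only $B_L$ has coordinates in $N_{L+1}$.

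It follows that the union of the blocks is a drawing, and that it has the following properties.

**(a)** For $0\leqslant t<L$, the points that split $B_t$ are precisely those of $B_{t+1}$. Here a point *splits* $B_t$ if it lies between its two halves, vertically if $t$ is even and horizontally if $t$ is odd.

**(b)** Each anchor is an interval. Indeed, no other point has a coordinate in its copy of $[v_m]$ in column 2 or in row 3.

**(c)** The anchor $A_1$ is to the left of $A_2$, and $A_3$ is either to the left of both or to the right of both.

Let $\sigma_k\in\mathcal D$ be the pattern of this drawing. It has length $2L+13$. Let $\pi_k$ be obtained from $\sigma_k$ by rearranging each of the three anchors, within its own rows and columns, to form $\beta$. We keep the same names for the blocks, anchors and cells of $\pi_k$. Properties (a)–(c) still hold, and every cell other than $(2,3)$ is unchanged.

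The anchors are modules and $G_\alpha\cong G_\beta$, so $G_{\pi_k}\cong G_{\sigma_k}$. Hence $\pi_k\in\mathcal C$. Although the graph does not register the rearrangement, the permutation does.

**Proposition 11.** *The three anchors are precisely the occurrences of $\beta$ in $\pi_k$ for which some point of $\pi_k$ lies below and to the right of the whole occurrence.*

*Proof.* The anchors are in cell $(2,3)$. The block $B_6$ is in cell $(3,2)$, so it lies below and to the right of all three.

Conversely, suppose that a point $q$ lies below and to the right of an occurrence of $\beta$. If a point of the occurrence were in a cell $(i+1,i)$, then $q$ would be in a cell $(a,b)$ with $a\geqslant i+1$ and $b\leqslant i$. So $q$ would be a lower point too, which is impossible because the lower points are increasing. Hence the occurrence contains no lower point. Since $\beta$ is sum indecomposable, it lies in one of the four parts in (2).

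The first and last parts each consist of two increasing sequences separated by a line, so they avoid $\mathbf{2143}$. But $\beta=\mathbf{31524}$ contains $\mathbf{2143}$. The third part belongs to $\mathcal T$, which avoids $\beta$. So the occurrence is in cell $(2,3)$. By (b), this cell is a direct sum of the three anchors and members of $\mathcal T$. Therefore the occurrence is an anchor. ∎

We can now prove our main result.

**Theorem 12.** *The classes $\mathcal C$ and $\mathcal D$ avoid $\mathbf{4321}$ and have the same inversion graphs. These graphs are well-quasi-ordered by the induced subgraph relation, but $\mathcal C$ contains an infinite antichain.*

*Proof.* By definition, $G_{\mathcal C}=G_{\mathcal D}$, and this is wqo by Theorem 9. By Proposition 6, these graphs have no clique on four vertices, so both classes avoid $\mathbf{4321}$.

By Proposition 10, we may construct $\pi_k$ for infinitely many $k$. Restrict attention to infinitely many of these for which the same alternative holds in (c). We claim that they form an antichain.

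Their lengths increase with $k$, so suppose that $\pi_k$ embeds in $\pi_{k'}$, where $k<k'$. Let $L=10k$, and use primes for the blocks and anchors of $\pi_{k'}$.

By Proposition 11, the embedding takes the three anchors of $\pi_k$ onto the three anchors of $\pi_{k'}$. It preserves their left-to-right order, so it takes $A_i$ onto $A_i'$ for each $i$. In particular, it takes the halves of $B_0$ onto the halves of $B_0'$.

Suppose that $t<L$ and that the halves of $B_t$ are taken onto the halves of $B_t'$. The points of $B_{t+1}$ split $B_t$, so their images split $B_t'$. By (a), these images lie in $B_{t+1}'$. If $t+1<L$, then both $B_{t+1}$ and $B'_{t+1}$ consist of two points, so again halves are taken onto halves.

By induction, $B_L$ is taken into $B_L'$. But $B_L$ has five points, whereas $B_L'$ has only two, because $L<10k'$. This is a contradiction. ∎

Finally, no smaller class of graphs within $G_{\mathcal D}$ behaves in this way.

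**Corollary 13.** *If $\mathcal E$ is a permutation class and $G_{\mathcal E}$ is a proper subset of $G_{\mathcal D}$, then $\mathcal E$ is lwqo.*

*Proof.* The class $\mathcal D'=\{\sigma\in\mathcal D:G_\sigma\in G_{\mathcal E}\}$ is a proper subclass of $\mathcal D$, so it is lwqo by Theorem 9. Since $G_{\mathcal D'}=G_{\mathcal E}$, the result follows from two applications of Proposition 3. ∎

## 5 Questions

We defined $\mathcal D$ by its drawings, and we have not determined the basis of either $\mathcal C$ or $\mathcal D$. So our results leave the following case open.

**Question 14.** *If $\mathcal E$ is finitely based and $G_{\mathcal E}$ is wqo, must $\mathcal E$ be wqo?*

Our anchors require copies of $\alpha$ in arbitrarily small parts of cell $(2,3)$. As a result, $\mathcal D$ contains arbitrarily long direct sums of $\mathbf{21}$, and so it does not lie in any monotone grid class. We do not know whether this is unavoidable.

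**Question 15.** *If $\mathcal E$ is a subclass of a monotone grid class and $G_{\mathcal E}$ is wqo, must $\mathcal E$ be wqo?*
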